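# Isoperiodic sets of sinh-Gordon spectral curves: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasse, Ogilvie and Schmidt proved that, under a nondegeneracy condition, the two kinds of isoperiodic sets of sinh-Gordon spectral curves are manifolds of dimensions three and one. They also found the critical points of the Willmore energy along the one-dimensional sets, and classified two invariants in the doubly periodic case. We give shorter proofs of all these theorems. The main change is to compute the cokernel of the derivative of the period map instead of its kernel. By Rauch's formula, the cokernel is described by one polynomial equation, $ph+p^*h^*=0$, which is solved by comparing degrees. This also gives the exact rank at every smooth spectral curve.

## 1. Results and previous work

### 1.1 Setting

Fix $g\ge2$. Let $\mathcal P_m$ be the space of complex polynomials of degree at most $m$, with $\mathcal P_m=0$ for $m<0$. For $F\in\mathcal P_m$ put
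$$F^*(\lambda)=\lambda^m\,\overline{F(1/\bar\lambda)}.$$
The exponent $m$ is always that of the space in which $F$ is introduced, and exponents add in products.

Let $\mathcal H$ be the set of $a\in\mathcal P_{2g}$ with $2g$ distinct roots such that $a^*=a$, $a(0)=1$, and $\lambda^{-g}a(\lambda)\ge0$ on the unit circle. This is the space $\mathcal H^g_0$ of [HOS]. Such an $a$ has no root on the circle, since that root would be multiple. Hence $\mathcal H$ is open in a real affine space of dimension $2g-1$.

The compact curve $\Sigma_a:\nu^2=\lambda a(\lambda)$ has the involutions
$$\sigma(\lambda,\nu)=(\lambda,-\nu),\qquad \rho(\lambda,\nu)=(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar\nu),$$
and $\rho$ fixes the points over the unit circle. A *marking* is a canonical homology basis $A_1,\dots,A_g,B_1,\dots,B_g$ with $\rho_*A_j=-A_j$. Markings are transported continuously to nearby curves.

For $b\in\mathcal P_{g+1}$ put
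$$\Theta_b=\frac{b\,d\lambda}{\lambda\nu},\qquad \operatorname{per}(b)=\frac1{2\pi i}\Big(\int_{B_j}\Theta_b\Big)_{j=1}^g .$$
Let $\mathcal B_a$ be the real space of those $b=b^*$ for which $\Theta_b$ has purely imaginary periods. We check in §2 that $b\mapsto b(0)$ is an isomorphism $\mathcal B_a\to\mathbb C$, which gives $\mathcal B_a$ a complex structure $J$, and that $\operatorname{per}$ is injective on $\mathcal B_a$. So there are locally defined maps
$$\Pi(a)=\operatorname{per}(\mathcal B_a)\in \operatorname{Gr}(2,\mathbb R^g),$$
$$L(a)=\{\operatorname{per}(b)-i\operatorname{per}(Jb):b\in\mathcal B_a\}\in\mathbb{CP}^{g-1}\setminus\mathbb{RP}^{g-1}.$$
The line $L(a)$ encodes the plane $\Pi(a)$ together with its complex structure. The *isoperiodic sets* are the connected level sets of $\Pi$ and of $L$, continued by transporting the marking.

Let $\delta=\delta(a)$ be the degree of the greatest common divisor of the elements of $\mathcal B_a$.

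### 1.2 The theorems

**Theorem 1.** *At every $a\in\mathcal H$,*
$$\dim_{\mathbb R}\ker dL=\max(1,\delta),\qquad \dim_{\mathbb R}\ker d\Pi=\max(3,\delta).$$
*Thus $L$ is a submersion at $a$ if and only if $\delta\le1$, and then its level set is a one-dimensional submanifold near $a$. Likewise, $\Pi$ is a submersion at $a$ if and only if $\delta\le3$, and then its level set is a three-dimensional submanifold near $a$.*

The normalized Willmore energy of [HOS] is
$$\mathcal W(a)=\frac{8i\,\big(b_1(0)b_2'(0)-b_1'(0)b_2(0)\big)}{\operatorname{Area}\big(2\pi\operatorname{per}(b_1),\,2\pi\operatorname{per}(b_2)\big)}.$$
Here $(b_1,b_2)$ is any basis of $\mathcal B_a$, and the area of the parallelogram is oriented by $J$.

**Theorem 2.** *Suppose $\delta(a)\le1$. Let dots denote derivatives at $a$ along a regular parametrization of the level set of $L$.*

1. *We have $\dot{\mathcal W}=0$ if and only if $\mathcal B_a$ has a common root $\beta$.*
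2. *In that case $\ddot{\mathcal W}$ is a positive multiple of $\beta\varphi'(\beta)/\varphi(\beta)$, where $\varphi=(b+iJb)/(b-iJb)$ for any nonzero $b\in\mathcal B_a$. In particular, $\ddot{\mathcal W}=0$ if and only if $\beta$ is a critical point of the rational map $b_2/b_1$.*

Call a marking *adapted* if, for some numbering $\alpha_1,\dots,\alpha_g$ of the roots of $a$ in the unit disc, $A_j=\gamma_j-\sigma_*\gamma_j$ with $\gamma_j$ a path in $\Sigma_a$ from $\alpha_j$ to $1/\bar\alpha_j$. This includes the adapted bases of [HOS]. Let $\mathrm{CA}(g)\subset \mathrm{GL}(g,\mathbb Z)$ be the group of matrices that reduce modulo 2 to permutation matrices. The doubly periodic case is the case in which the plane $\Pi(a)$ is rational.

We use three domains in the upper half-plane $\mathbb H$, with their sides glued as indicated. They are the classical models of the quotients of $\mathbb H$ by the groups in the last column [Ran, Ch. 2].

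| | Domain | Gluing | Subgroup of $\mathrm{SL}(2,\mathbb Z)$ |
|---|---|---|---|
| $\mathcal F_1$ | $\lvert\operatorname{Re}\tau\rvert\le\frac12,\ \lvert\tau\rvert\ge1$ | $\tau+1,\ -1/\tau$ | the whole group |
| $\mathcal F_3$ | $\lvert\operatorname{Re}\tau\rvert\le1,\ \lvert\tau\rvert\ge1$ | $\tau+2,\ -1/\tau$ | $S\equiv I$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ mod 2 |
| $\mathcal F_6$ | $\lvert\operatorname{Re}\tau\rvert\le1,\ \lvert\tau\pm\frac12\rvert\ge\frac12$ | $\tau+2,\ \tau/(2\tau+1)$ | $S\equiv I$ mod 2 |

**Theorem 3.**

1. *Computed in an adapted marking, the $\mathrm{CA}(g)$-orbits of $\Pi(a)$ and $L(a)$ depend only on $a$. They are constant on the respective isoperiodic sets.*
2. *The $\mathrm{CA}(g)$-orbits of rational planes correspond bijectively to the integer triples $n_1\ge n_2\ge n_3\ge0$ with $n_2\ge1$ and $n_1+n_2+n_3\le g$.*
3. *The complex structures on a rational plane, modulo its stabilizer in $\mathrm{CA}(g)$, correspond bijectively to the points $\tau$ of $\mathcal F_1$ if all $n_j$ are equal, of $\mathcal F_3$ if exactly two are equal, and of $\mathcal F_6$ if they are distinct. Here $\tau$ is the complex ratio of a suitable basis of the integer lattice in the plane.*

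### 1.3 What was known and what is new

Hasse, Ogilvie and Schmidt proved both manifold statements of Theorem 1 for $\delta\le1$ [HOS, Theorem 2.3]. They also proved Theorem 2 without the sign of $\ddot{\mathcal W}$ [HOS, Theorem 2.5], and Theorem 3 [HOS, §3, Theorems 3.4 and 3.6]. Ogilvie [O] extended their method to nodal curves and showed that every triple occurs. I know of no other proofs of these theorems.

Their proof of the manifold theorem follows the Whitham method of [GS, CS, CO]. It works in the space of triples $(a,b_1,b_2)$ and determines the solutions of the Whitham equations, separately for $\delta=0$ and $\delta=1$. It then shows that the projection to $\mathcal H$ is a proper injective immersion. A second submersion argument gives the one-dimensional sets.

The contributions of this note are as follows.

- **A different proof of Theorem 1.** It consists of a residue computation and a divisibility argument, directly on $\mathcal H$. It needs no Whitham equations, space of triples or properness argument. It treats both maps and all values of $\delta$ together. The rank formulas for $\delta\ge2$, and the resulting three-dimensional manifolds for $\delta=2,3$, are not in [HOS].
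- **A formula for $\ddot{\mathcal W}$.** For the first derivative we use a form of the compatibility equation of [HOS]. Differentiating it once gives $\ddot{\mathcal W}$ with its sign, and replaces their comparison of orders of vanishing.
- **One lemma for both classifications.** Reduction modulo 2 and the count of rows come from [HOS]. Applying them to lattice bases instead of planes removes the separate analysis of stabilizers in $\mathrm{CA}(g)$.

The tools are classical. Lemma 4 is a case of Rauch's variational formula [Rau], and we prove it here. Dragović and Shramchenko [DS] applied Rauch's formulas to isoperiodic deformations of a single differential. Viewing the transpose of the derivative of a period map as multiplication of differentials is the idea behind the infinitesimal Torelli theorem. Our divisibility step is the polynomial form of the base-point-free pencil trick. The differentials with a single pole used below also appear in [CS]. No result of [HOS] or [O] is used in the proofs.

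## 2. Reduction to one differential

We use the following standard facts [FK, Ch. III]. The holomorphic differentials on $\Sigma_a$ are $\omega_h=h\,d\lambda/\nu=\Theta_{\lambda h}$ with $h\in\mathcal P_{g-1}$. The map
$$h\mapsto\xi_h=\Big(\int_{A_j}\omega_h\Big)_j$$
is an isomorphism onto $\mathbb C^g$. If $\omega$ and $\eta$ are meromorphic differentials without residues and $\eta$ has zero $A$-periods, the reciprocity law states that
$$\frac1{2\pi i}\sum_j\int_{A_j}\omega\int_{B_j}\eta=\sum_{y\in\Sigma_a}\operatorname{Res}_y\Big(\eta\int\omega\Big),\tag{1}$$
where $\int\omega$ is any local primitive. Our differentials are odd under $\sigma$ and have poles only at branch points, so they have no residues.

**Markings.** Join $0,\alpha_1,\dots,\alpha_g$ to the unit circle by disjoint arcs in the disc, and double the arcs by reflection. Use them as the cuts in the two-sheeted picture of $\Sigma_a$. The closed curves over the last $g$ cuts are the $A$-cycles of a canonical basis, and $\rho$ reverses each of them. So adapted markings exist.

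Since $\rho$ reverses orientation, any marking satisfies $A_j\cdot\rho_*C=A_j\cdot C$ for all cycles $C$. Hence $\rho_*C-C$ lies in the span of the $A_j$, and this span is $\{C:\rho_*C=-C\}$. On differentials with zero $A$-periods, a change of marking therefore multiplies $\operatorname{per}$ by a matrix in $\mathrm{GL}(g,\mathbb Z)$. This does not affect level sets.

**The polynomial $p$.** Subtract from $d\lambda/(\lambda\nu)$ the holomorphic differential with the same $A$-periods. This gives the unique $p\in\mathcal P_{g+1}$ with
$$p(0)=1,\qquad \deg p\le g,\qquad \int_{A_j}\Theta_p=0\quad\text{for all }j.$$
It depends smoothly on $a$. Note that $p^*(0)=0$ and that $p^*$ has degree exactly $g+1$. Put $U=\operatorname{per}(p)\in\mathbb C^g$.

Substitution gives
$$\overline{\rho^*\Theta_b}=-\Theta_{b^*}.\tag{2}$$
So the $A$-periods of $\Theta_{b^*}$ are the conjugates of those of $\Theta_b$. When they vanish, $\operatorname{per}(b^*)=\overline{\operatorname{per}(b)}$. It follows that $b=b^*$ belongs to $\mathcal B_a$ exactly when its $A$-periods vanish. In that case, with $z=b(0)$, the differential of $b-zp-\bar zp^*$ is holomorphic with zero $A$-periods, and so is zero. Thus
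$$\mathcal B_a=\{zp+\bar zp^*:z\in\mathbb C\},\qquad \operatorname{per}(zp+\bar zp^*)=2\operatorname{Re}(zU),$$
and $J$ is $z\mapsto iz$. Consequently
$$\Pi=\operatorname{span}_{\mathbb R}(\operatorname{Re}U,\operatorname{Im}U),\qquad L=\mathbb CU,\qquad \delta=\deg\gcd(p,p^*).$$

Near $\lambda=0$ write $\lambda=\zeta^2$ and $\nu=\zeta+O(\zeta^3)$. Then $\Theta_p=(2\zeta^{-2}+O(1))d\zeta$ and $\omega_h=(2h(0)+O(\zeta^2))d\zeta$. Using (1), and then $\overline{\xi_h}=\xi_{h^*}$, we get
$$\xi_h\cdot U=4h(0),\qquad \xi_h\cdot\bar U=4h_{g-1}.\tag{3}$$
Here the dot product is bilinear, and $h_{g-1}$ is the coefficient of $\lambda^{g-1}$ in $h$. Since $g\ge2$, these two functionals of $h$ are independent. So $U$ and $\bar U$ are independent, and $\operatorname{per}$ is injective on $\mathcal B_a$.

## 3. Proof of Theorem 1

Describe a tangent vector to $\mathcal H$ by the numbers $x_e=\dot e/e$, where $e$ runs over the $2g$ roots of $a$. The roots are symmetric in the unit circle and have product 1. So the tangent vectors are exactly the solutions of
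$$x_{1/\bar e}=-\overline{x_e},\qquad \sum_ex_e=0.\tag{4}$$
They form the fixed set of an antilinear involution of the hyperplane $\sum x_e=0$ in $\mathbb C^{2g}$. They therefore span this hyperplane over $\mathbb C$.

For $F\in\mathcal P_{2g}$ put
$$R_e(F)=\operatorname{Res}_{\lambda=e}\frac{F\,d\lambda}{\lambda a}=\frac{F(e)}{e\,a'(e)}.$$

**Lemma 4 (Rauch's formula).** *For every tangent vector and every $h\in\mathcal P_{g-1}$,*
$$\operatorname{Re}(\xi_h\cdot\dot U)=\sum_e x_e\,R_e(ph+p^*h^*).$$

*Proof.* For a smooth family of pairs $(a,b)$, differentiation at fixed $\lambda$ gives
$$\dot\Theta_b=\Big(\dot b-\frac{\dot a}{2a}\,b\Big)\frac{d\lambda}{\lambda\nu}.$$
The periods of $\dot\Theta_b$ are the derivatives of the periods of $\Theta_b$. Near a root $e$ write $\lambda=e+\zeta^2$ and $\nu=c\zeta+O(\zeta^3)$, where $c^2=e\,a'(e)$. Since $\dot a/a=-\dot e\,\zeta^{-2}+O(1)$, we have
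$$\dot\Theta_b=\Big(\frac{x_e\,b(e)}{c\,\zeta^2}+O(1)\Big)d\zeta,\qquad \int_e\omega_h=\frac{2h(e)}c\,\zeta+O(\zeta^3).\tag{5}$$

Take $b=p$. The differential $\dot\Theta_p$ has zero $A$-periods. It is holomorphic at $0$ because $\dot p(0)=\dot a(0)=0$, and at $\infty$ because $p$ and $\dot p$ have degree at most $g$. So (1) and (5) give
$$\xi_h\cdot\dot U=2\sum_ex_eR_e(ph).$$
Reflection in the unit circle followed by conjugation takes $F\,d\lambda/(\lambda a)$ to $-F^*d\lambda/(\lambda a)$. Hence $\overline{R_e(F)}=-R_{1/\bar e}(F^*)$. By (4), the conjugate of $\sum x_eR_e(ph)$ is therefore $\sum x_eR_e(p^*h^*)$. ∎

*Proof of Theorem 1.* The tangent spaces to the targets of $L$ and $\Pi$ are $\mathbb C^g/\mathbb CU$ and $\mathbb C^g/(\mathbb CU+\mathbb C\bar U)$. In each case the derivative is the class of $\dot U$. By (3), each real covector on the target is uniquely of the form $w\mapsto\operatorname{Re}(\xi_h\cdot w)$, with
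$$h(0)=0\ \text{ for }L,\qquad h(0)=h_{g-1}=0\ \text{ for }\Pi.$$

We claim that such a covector annihilates the image of the derivative if and only if
$$ph+p^*h^*=0.\tag{6}$$
Sufficiency follows from Lemma 4. For necessity, let $F=ph+p^*h^*$. Then $F(0)=0$ and $F^*=F$, so $\deg F<2g$. By Lemma 4 and the remark after (4), all the residues $R_e(F)$ are equal. Their sum is zero, because $F\,d\lambda/(\lambda a)$ has no pole at $0$ or $\infty$. So $F$ vanishes at all $2g$ roots of $a$, and $F=0$.

Equation (6) forces $p^*/\gcd(p,p^*)$ to divide $h$. The first polynomial has degree $g+1-\delta$, while $\deg h\le g-1$. If $\delta\le1$, it follows that $h=0$, so both maps are submersions. Their level sets then have dimensions
$$(2g-1)-(2g-2)=1\qquad\text{and}\qquad(2g-1)-(2g-4)=3.$$
This already proves the manifold theorem of [HOS].

For the exact ranks, let $D=\gcd(p,p^*)\in\mathcal P_\delta$. Its roots are nonzero and symmetric in the unit circle, with multiplicities, so we may scale it to have $D^*=D$. Write $p=Dq$ and $p^*=Dq^*$ with $q\in\mathcal P_{g+1-\delta}$. We have just seen that a solution of (6) has the form $h=kq^*$ with $k\in\mathcal P_{\delta-2}$. Every $h$ of this form has $h(0)=0$ and satisfies
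$$ph+p^*h^*=Dqq^*(k+k^*).$$
So the corank of $dL$ is the real dimension of $\{k\in\mathcal P_{\delta-2}:k^*=-k\}$, which is $\max(0,\delta-1)$.

For $d\Pi$, the extra condition $h_{g-1}=0$ says that the coefficient of $\lambda^{\delta-2}$ in $k$ vanishes. Since $k^*=-k$, this means $k=\lambda k_1$ with $k_1\in\mathcal P_{\delta-4}$ and $k_1^*=-k_1$. So the corank is $\max(0,\delta-3)$. Adding 1 and 3 to the respective coranks gives the dimensions of the kernels. ∎

## 4. Proof of Theorem 2

Let $t$ be a regular parameter on the level set of $L$, with $t=0$ at the given point. There is a smooth function $z(t)\in\mathbb C^\times$ such that $zU$ is constant. Put $P=zp$ and $Q=P^*=\bar zp^*$. All periods of $\Theta_P$ and $\Theta_Q$ are constant.

The basis $b_1=P+Q$, $b_2=Jb_1=i(P-Q)$ has constant area $\mathcal A>0$, and it gives
$$\mathcal W=\frac{16}{\mathcal A}\,P(0)\,Q'(0),\qquad \varphi=\frac QP .$$
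Another choice of $b$ in the theorem only multiplies $\varphi$ by a constant. The energy is real, because (1) applied to $\Theta_p$ and $\Theta_{p^*}$ reads $0=-4\kappa+4\bar\kappa$ with $\kappa=(p^*)'(0)$.

If there is a common root $\beta$ at $t=0$, it is the only one, so by symmetry $|\beta|=1$. In particular $a(\beta)\ne0$. Moreover $P$ and $P^*$ vanish to the same order at $\beta$, so both have a simple root there.

**The compatibility identity.** The differentials $\dot\Theta_P$ and $\dot\Theta_Q$ have no periods or residues. Hence
$$\dot\Theta_P=du,\qquad \dot\Theta_Q=dv$$
for unique $\sigma$-odd meromorphic functions $u,v$. Their poles are at most simple and lie at the branch points. Away from the branch points they are smooth in $t$, since $u(y)=\frac12\int_{\sigma y}^y\dot\Theta_P$, and likewise for $v$.

The function $u$ is regular at $\infty$, so it vanishes there. Thus $r=\nu u$ and $s=\nu v$ are polynomials in $\lambda$, with $\deg r\le g$ and $\deg s\le g+1$. Integrating (5), and the expansions at $0$, gives
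$$r(e)=-x_eP(e),\qquad s(e)=-x_eQ(e),\tag{7}$$
$$r=-2\dot P(0)+O(\lambda),\qquad s=2\dot Q'(0)\lambda+O(\lambda^2).$$
So $rQ-sP$ has degree at most $2g+1$ and vanishes at $0$ and at every root of $a$. It therefore equals $K\lambda a$ for some $K=K(t)$, which we read off from the coefficient of $\lambda$. The result is
$$u\,\Theta_Q-v\,\Theta_P=K\,\frac{d\lambda}{\lambda},\qquad K=-2\frac{d}{dt}\big(P(0)Q'(0)\big)=-\frac{\mathcal A}{8}\,\dot{\mathcal W}.\tag{8}$$

**First derivative.** If there is a common root, evaluating (8) there gives $K=0$.

Conversely, suppose $K=0$. Then $r/P=s/Q$. This rational function is finite at $\infty$, since $\deg Q=g+1$, and it can have a pole only at a common root. By (7), its value at $e$ is $-x_e$. If it were constant, $\sum x_e=0$ would force all $x_e=0$, contrary to the regularity of the parameter. So it has a pole, necessarily at a common root $\beta$. This proves part 1. Since $\beta$ is a simple root of $P$, it also shows that $r(\beta)\ne0$.

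**Second derivative.** Let $y\in\Sigma_a$ lie over $\beta$, so that $u(y)\ne0$. Differentiate (8) at $t=0$ and evaluate at $y$, where $\Theta_P$ and $\Theta_Q$ vanish:
$$u\,dv-v\,du=\dot K\,\frac{d\lambda}\lambda\quad\text{at }y.$$
At $t=0$ we have $v=\varphi u$, so the left side is $u^2d\varphi$. By (2), $v=-\overline{u\circ\rho}$. Since $\rho$ fixes $y$, we get $\varphi(\beta)u(y)^2=u(y)v(y)=-|u(y)|^2$. Therefore
$$\ddot{\mathcal W}=\frac{8\,|u(y)|^2}{\mathcal A}\cdot\frac{\beta\varphi'(\beta)}{\varphi(\beta)}.$$
For any basis of $\mathcal B_a$, the map $b_2/b_1$ is a Möbius transform of $\varphi$, so it has the same critical points. This proves part 2. ∎

The last factor is the derivative of $\arg\varphi$ along the unit circle at $\beta$. So $\mathcal W$ has a strict local minimum when that derivative is positive, and a strict local maximum when it is negative.

## 5. Proof of Theorem 3

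**Part 1.** We argue as in [HOS]. The involution $\sigma$ acts as $-1$ on homology. Changing $\gamma_j$ by a loop $C$ therefore changes $A_j$ by $2C$. So the $A$-cycles of two adapted markings are related by a matrix $X\in\mathrm{CA}(g)$, and the vectors $U$ are related by $(X^T)^{-1}\in\mathrm{CA}(g)$. An adapted marking stays adapted under transport, because the paths $\gamma_j$ can be moved along with their endpoints. Both assertions follow.

For parts 2 and 3, call an integer $g\times2$ matrix a *frame* if its columns are a basis of $\Pi\cap\mathbb Z^g$ for some rational plane $\Pi$. Since $\mathbb Z^g/(\Pi\cap\mathbb Z^g)$ is torsion-free, the frames are exactly the first two columns of matrices in $\mathrm{GL}(g,\mathbb Z)$.

For a frame $M$, let $n(M)$ be the ordered triple counting the rows congruent modulo 2 to $(0,1)$, $(1,0)$ and $(1,1)$. Let $T$ be the set of ordered triples of nonnegative integers with sum at most $g$ and at least two nonzero entries. A frame has rank two modulo 2, so $n(M)\in T$.

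**Lemma 5.** *The map $n$ induces a bijection from the $\mathrm{CA}(g)$-orbits of frames onto $T$.*

*Proof.* Modulo 2, the group $\mathrm{CA}(g)$ only permutes rows, so $n$ is invariant. Each triple in $T$ is realized by a matrix with entries $0$ and $1$. This matrix is a frame, because two distinct nonzero rows give a minor $\pm1$.

Suppose $n(M)=n(N)$. After permuting rows, $M\equiv N$ modulo 2. It suffices to find $X\in\mathrm{GL}(g,\mathbb Z)$ with $X\equiv I$ and $XM=N$. The matrices congruent to $I$ form a normal subgroup. We may therefore multiply both frames by the same element of $\mathrm{GL}(g,\mathbb Z)$, and assume that $M$ consists of the first two columns of $I$.

Complete $N$ to a matrix $Y\in\mathrm{GL}(g,\mathbb Z)$. Modulo 2, its first two columns are those of $I$. Gaussian elimination over $\mathbb F_2$ reduces it to $I$ by repeatedly adding another column to one of the columns $3,\dots,g$. (No scaling is needed, and a swap is three additions.) The same additions, performed on $Y$ over $\mathbb Z$, produce $X$. ∎

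**Part 2.** Rational planes are frames modulo the right action $M\mapsto MS$ of $\mathrm{GL}(2,\mathbb Z)$. This action commutes with that of $\mathrm{CA}(g)$. On $T$ it acts through the surjection onto $\mathrm{GL}(2,\mathbb F_2)$, which is the full permutation group of the three nonzero rows. By Lemma 5, the orbits of planes are the elements of $T$ up to order, as claimed.

**Part 3.** Let $M$ have columns $w_1,w_2$. A complex structure $J$ on its plane is equivalent to the number $\tau\in\mathbb C\setminus\mathbb R$ defined by
$$w_2=(\operatorname{Re}\tau)\,w_1+(\operatorname{Im}\tau)\,Jw_1.$$
Replacing $M$ by $MS$ replaces $\tau$ by $(s_{22}\tau+s_{12})/(s_{21}\tau+s_{11})$. By Lemma 5, the $\mathrm{CA}(g)$-orbits of pairs $(\Pi,J)$ form the set
$$\big(T\times(\mathbb C\setminus\mathbb R)\big)\big/\mathrm{GL}(2,\mathbb Z).$$
The complex structures on a given plane, modulo its stabilizer, are the fibre of this set over the class of $n(M)$. That fibre is $(\mathbb C\setminus\mathbb R)/G$, where $G\subset\mathrm{GL}(2,\mathbb Z)$ is the stabilizer of the ordered triple $n(M)$.

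The group $G$ contains $\operatorname{diag}(1,-1)$, and matrices of determinant $-1$ exchange the two half-planes. So the fibre is $\mathbb H/(G\cap\mathrm{SL}(2,\mathbb Z))$. Choose $M$ so that the first two entries of $n(M)$ agree if any two do, and so that the entries decrease otherwise. Then:

- If all entries are equal, $G=\mathrm{GL}(2,\mathbb Z)$.
- If exactly two are equal, $G$ consists of the matrices congruent to $I$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ modulo 2.
- If they are distinct, $G$ consists of the matrices congruent to $I$ modulo 2.

Exchanging $s_{11}$ and $s_{22}$ preserves each of these groups and turns our action into the usual Möbius action. The quotients are therefore $\mathcal F_1$, $\mathcal F_3$ and $\mathcal F_6$. ∎
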